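\documentclass{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Rp}{\mathbb{R}^n_+}
\newcommand{\dM}{\partial M}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Optimal Sobolev inequalities with boundary]{Optimal higher-order Sobolev inequalities on manifolds with boundary and the sign of the mean curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $(M,g)$ be a compact $n$-dimensional Riemannian manifold with non-empty boundary, let $1\le k<n/2$ be an integer and $q=\frac{2n}{n-2k}$. Denote by $K_+$ the best constant in the Sobolev inequality of order $k$ on a half-space, with no boundary conditions. We prove that
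\[
\|u\|_{L^q(M)}^2\le K_+^2\int_M|\nabla^ku|^2\,dv_g+B\|u\|_{H^{k-1}(M)}^2
\]
holds on $H^k(M)$ for some $B$ if and only if the mean curvature of $\dM$ is nowhere positive. For arbitrary $M$ we find the mean curvature term that restores the inequality. When $k\ge2$, the constant $K_+$ is strictly larger than the one suggested by reflection, and its extremals are not half-bubbles. We study them through an explicit, positive Green's function for the polyharmonic operator with free boundary conditions. The inequalities follow from a blow-up analysis of minimizers with a diverging coefficient, which also shows that least-energy solutions of the critical Neumann problem of order $2k$ concentrate where the mean curvature is largest.
\end{abstract}
\maketitle

\section{Introduction and statement of the results}

Throughout, $(M,g)$ is a smooth, compact, connected $n$-dimensional Riemannian manifold with $\dM\neq\emptyset$, and $k$ is an integer with $1\le k<n/2$. We set
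\[
m:=n-2k,\qquad q:=\frac{2n}{n-2k},\qquad \|u\|_{H^j(M)}^2:=\sum_{l=0}^j\int_M|\nabla^lu|^2\,dv_g,
\]
where $\nabla^lu$ is the $l$-th covariant derivative. Functions in $H^k(M)$ are subject to no boundary condition. We write $\nu$ for the outer unit normal and $h$ for the mean curvature of $\dM$, normalized so that $h=1$ for the Euclidean unit ball. By Sobolev's theorem, there are constants $A$ and $B$ with
\begin{equation}\label{eq:AB}
\|u\|_{L^q(M)}^2\le A\int_M|\nabla^ku|^2\,dv_g+B\|u\|_{H^{k-1}(M)}^2\qquad\forall~u\in H^k(M).
\end{equation}
We determine the manifolds on which the infimum of the admissible constants $A$ is itself admissible.

The local model is the half-space $\Rp=\{x=(x',t):x'\in\R^{n-1},\,t>0\}$. Let $K_+$ be the smallest constant for which
\begin{equation}\label{eq:half}
\|v\|_{L^q(\Rp)}^2\le K_+^2\int_{\Rp}|\nabla^kv|^2\,dx\qquad\forall~v\in C_c^\infty(\overline{\Rp}),
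\end{equation}
and let $K_0$ be the corresponding constant on $\R^n$. The latter is attained by the bubble $(1+|x|^2)^{-m/2}$, see \cite{Lie83,Swa92}. The infimum of the admissible $A$ in \eqref{eq:AB} equals $K_+^2$ on every $M$ (Remark \ref{rem:inf}). Whether it is attained depends on the geometry.

\begin{theorem}\label{thm:main}
Let $k\ge1$ and $n>2k$. There exists $B>0$ such that
\[
\|u\|_{L^q(M)}^2\le K_+^2\int_M|\nabla^ku|^2\,dv_g+B\|u\|_{H^{k-1}(M)}^2\qquad\forall~u\in H^k(M)
\]
if and only if $h\le0$ everywhere on $\dM$.
\end{theorem}

Thus the optimal inequality is true whenever $\dM$ is minimal, umbilic or not, and it is false on every smooth bounded domain of $\R^n$. Theorem \ref{thm:main} is the case $f=0$ of a more precise statement. On $\dM$, consider the quadratic expression
\begin{equation}\label{def:B}
\cB(u):=\frac k2\Big((n+k-3)\,|\nabla^{k-1}u|^2-2(k-1)\,|\nabla_\nu\nabla^{k-2}u|^2\Big),
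\end{equation}
the second term being absent when $k=1$. Since $n-k-1\ge1$, we have
\begin{equation}\label{eq:Bpos}
\cB(u)\ge\tfrac k2(n-k-1)\,|\nabla^{k-1}u|^2\ge\tfrac12|\nabla^{k-1}u|^2 .
\end{equation}

\begin{theorem}\label{thm:f}
Let $k\ge1$, $n>2k$ and $f\in C^0(\dM)$. There exists $B>0$ such that, for all $u\in H^k(M)$,
\begin{equation}\label{eq:f}
\|u\|_{L^q(M)}^2\le K_+^2\Big(\int_M|\nabla^ku|^2\,dv_g+\int_{\dM}f\,\cB(u)\,d\sigma_g\Big)+B\|u\|_{H^{k-1}(M)}^2
\end{equation}
if and only if $f\ge h$ everywhere on $\dM$.
\end{theorem}

On closed manifolds, Aubin \cite{Aub76} conjectured for $k=1$ that the Euclidean constant is always admissible. This was proved by Hebey and Vaugon \cite{HebVau96}, and extended to $k=2$ by Hebey \cite{Heb03} and to every $k$ by Carletti \cite{Car24} and Zeitler \cite{Zei24}. See \cite{AubLi99,Dru99} for the first-order $L^p$ case.

In the presence of a boundary, the theory is well developed for $k=1$, where an even reflection gives $K_+=2^{1/n}K_0$ and the extremals are half-bubbles. Cherrier \cite{Che84} identified the infimum of the constants $A$. Adimurthi and Mancini \cite{AdiMan91} and Wang \cite{Wan91} found the obstruction caused by positive mean curvature. Adimurthi and Yadava \cite{AdiYad94} and Li and Zhu \cite{LiZhu98} obtained the optimal constant with a remainder in $L^2(\dM)$. The closest result to Theorem \ref{thm:f} is that of Tang, Xiong and Zhou \cite{TXZ21}. In high dimensions they proved the first-order inequality with the term $\frac{n-2}2\int_{\dM}hu^2$, which is \eqref{def:B} for $k=1$, and with Lebesgue remainders of exponent below $2$. A trace inequality of the same kind is due to Jin and Xiong \cite{JinXio15}. For $k=2$, Bonheure, Cheikh Ali and Nascimento \cite{BCN21} studied best constants under the constraint $\partial_\nu u=0$, which makes reflection possible again.

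To our knowledge the problem was open in the full space $H^k(M)$ for every $k\ge2$. Reflection fails there, and it predicts the wrong constant: we show in Proposition \ref{prop:strict} that
\[
K_+>2^{k/n}K_0\qquad\text{when }k\ge2 .
\]
We have no closed formula for $K_+$ or for its extremals, and we do not know whether these are unique or non-degenerate. The proofs do not require such information.

Let us outline the argument. The necessity of $f\ge h$ comes from test functions. For the sufficiency we argue by contradiction, as Hebey and Vaugon did. For $\alpha\ge1$ define
\begin{gather*}
\Pi_\alpha(u):=\sum_{l=0}^{k-1}\alpha^{k-l}\int_M|\nabla^lu|^2\,dv_g,\\
J_\alpha(u):=\int_M|\nabla^ku|^2\,dv_g+\int_{\dM}f\,\cB(u)\,d\sigma_g+\Pi_\alpha(u),\qquad
\lambda_\alpha:=\inf_{\|u\|_{L^q(M)}=1}J_\alpha(u).
\end{gather*}
Since $\alpha\|u\|_{H^{k-1}}^2\le\Pi_\alpha(u)\le\alpha^k\|u\|_{H^{k-1}}^2$, inequality \eqref{eq:f} fails for every $B$ exactly when $\lambda_\alpha<K_+^{-2}$ for every $\alpha$. The powers of $\alpha$ are those of the operator $(\Delta_g+\alpha)^k$ used in \cite{Car24}. As in that paper, we describe the minimizers with estimates that are explicit in $\alpha$, so that the penalization can be seen to dominate the geometric errors. The outcome is the following, where $\Psi_P$ is the boundary chart of Definition \ref{def:chart}.

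\begin{theorem}\label{thm:blow}
Let $f\in C^\infty(\dM)$, and suppose that $\lambda_\alpha<K_+^{-2}$ along a sequence $\alpha\to\infty$. Then $\lambda_\alpha$ is attained for large $\alpha$. Let $u_\alpha$ be minimizers. Up to a subsequence and a change of sign, there are points $P_\alpha\in\dM$, numbers $\mu_\alpha>0$ with $\alpha\mu_\alpha^2\to0$, and a positive extremal $U$ for \eqref{eq:half} with $\|U\|_{L^q}=1$, such that
\[
\mu_\alpha^{m/2}\,u_\alpha\big(\Psi_{P_\alpha}(\mu_\alpha\,\cdot)\big)\to U\qquad\text{in }H^k_{loc}(\overline{\Rp}).
\]
Moreover, for some $C>0$ and all large $\alpha$,
\begin{equation}\label{eq:loc}
(h-f)(P_\alpha)>0\qquad\text{and}\qquad(h-f)(P_\alpha)\ge\max_{\dM}(h-f)-\frac C{\sqrt\alpha}.
\end{equation}
\end{theorem}

For $f=h$, the first inequality in \eqref{eq:loc} is the desired contradiction. For $f=0$ and $\max h>0$, the hypothesis is satisfied by Theorem \ref{thm:main}. The $u_\alpha$ are then, up to a factor, the least-energy solutions of the critical equation of order $2k$ with natural (Neumann) boundary conditions, and they concentrate at maximum points of $h$. For $k=1$ this phenomenon goes back to Adimurthi, Pacella and Yadava \cite{APY93}.

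The main difficulty is that near a boundary point the metric is Euclidean only to first order, whereas the penalization controls only second-order errors. The two parts of the second fundamental form are handled differently. The trace part is conformal, and we compute its effect exactly, for all functions: this is where \eqref{def:B} comes from. The trace-free part has no first-order effect on axially symmetric functions. We therefore need the extremals of \eqref{eq:half} to be axially symmetric, and stable under non-symmetric perturbations. Both facts follow from Proposition \ref{prop:green}, a counterpart for free boundary conditions of Boggio's formula \cite{Bog05}.

Section \ref{sec:prelim} contains the expansion of the energy near $\dM$. The half-space problem is studied in Section \ref{sec:half}. We prove Theorem \ref{thm:blow} in Section \ref{sec:blow}, and Theorems \ref{thm:main} and \ref{thm:f} in Section \ref{sec:opt}. Two lemmas with standard proofs are deferred to Appendix \ref{sec:app}.

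\section{Preliminary results}\label{sec:prelim}

We write $S:=K_+^{-2}$ and $S_0:=K_0^{-2}$. Restricting radial functions to $\Rp$ gives
\begin{equation}\label{eq:SS0}
S\le2^{-2k/n}S_0<S_0 .
\end{equation}
The Euclidean metric is denoted by $\xi$, and $\Delta=\sum_i\partial_i^2$. The letters $C,c$ stand for positive constants that are independent of $\alpha$ and of the choice of boundary points. Measures are omitted from integrals when they are clear.

\subsection{Weighted inequalities}
Let $D$ be the completion of $C_c^\infty(\overline{\Rp})$ for the quadratic form
\[
E(v):=\int_{\Rp}|\nabla^kv|^2 .
\]
The higher-order reflection $v(x',-t):=\sum_{j=1}^{k+1}c_jv(x',jt)$, with the usual coefficients $c_j$, extends $D$ continuously into the homogeneous space $D^{k,2}(\R^n)$. For $v\in D$ we define the deficit
\[
\cD(v):=E(v)-S\|v\|_{L^q}^2\ge0 .
\]
If $v$ has bounded support, we also set
\begin{gather*}
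N(v)^2:=\int_{\Rp}|x|^2|\nabla^kv|^2,\qquad N_\alpha(v)^2:=\sum_{l=0}^k\alpha^{k-l}\int_{\Rp}|x|^2|\nabla^lv|^2,\\
\beta(v):=\int_{\partial\Rp}\cB(v),\qquad \Pi_\alpha^\xi(v):=\sum_{l=0}^{k-1}\alpha^{k-l}\int_{\Rp}|\nabla^lv|^2,
\end{gather*}
all computed with the Euclidean metric.

The vector field $x$ is tangent to $\partial\Rp$. Hence Hardy's inequality $\int|x|^{2a-2}F^2\le C\int|x|^{2a}|\nabla F|^2$ holds on $\Rp$ without boundary conditions when $n+2a-2>0$. By iteration, for $0\le l\le k$,
\begin{equation}\label{eq:hardy}
\int_{\Rp}|x|^{2(l-k)}|\nabla^lv|^2\le CE(v),\qquad\int_{\Rp}|x|^{2+2(l-k)}|\nabla^lv|^2\le CN(v)^2 .
\end{equation}
Let now $P\in\dM$, $d=d_g(P,\cdot)$, and let $T$ be a tensor field on $M$. Apply the divergence theorem to $d^a|T|^2Y$, where $Y$ is a smooth extension of $\nu$ and $a\in\{-1,0,1\}$. Together with Hardy's inequality, this gives
\begin{equation}\label{eq:trace}
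\begin{gathered}
\int_Md^{-2}|T|^2+\int_{\dM}d^{-1}|T|^2\le C\int_M\big(|T|^2+|\nabla T|^2\big),\\
\int_{\dM}d^a|T|^2\le C\int_M\big(|T|^2+d^a|T||\nabla T|\big)\qquad\text{for }a=0,1 .
\end{gathered}
\end{equation}
On $\Rp$ we may take $Y=-\partial_t$. With \eqref{eq:hardy} we obtain, for $v$ supported in $\{|x|\le1\}$,
\begin{equation}\label{eq:traceflat}
\int_{\partial\Rp}\Big(|x||\nabla^{k-1}v|^2+\sum_{l\le k-2}\frac{|\nabla^lv|^2}{|x|}\Big)\le CN(v)^2,\qquad\beta(v)\le CN(v)E(v)^{1/2}.
\end{equation}

We shall also use the almost optimal inequality: for every $\eps>0$,
\begin{equation}\label{eq:eps}
(S-\eps)\|u\|_{L^q(M)}^2\le\int_M|\nabla^ku|^2+C_\eps\|u\|_{H^{k-1}(M)}^2 .
\end{equation}
To see it, take smooth $\eta_i$ with $\sum\eta_i^2=1$, supported in charts where $g$ is nearly Euclidean. Then $\|u\|_{L^q}^2\le\sum\|\eta_iu\|_{L^q}^2$, and one applies \eqref{eq:half} or the inequality on $\R^n$ to each term. For $u$ supported in a fixed compact subset of $M\setminus\dM$, one may replace $S$ by $S_0$.

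\begin{definition}
The group $O(n-1)$ acts on $\Rp$ through the variable $x'$. We denote by $\bar v$ the average of $v$ under this action, and call $v$ \emph{axially symmetric} if $v=\bar v$.
\end{definition}

The functions $\bar v$ and $v-\bar v$ are orthogonal for every $O(n-1)$-invariant quadratic form. This applies to $E$, $N^2$, $N_\alpha^2$, $\beta$ and $\Pi_\alpha^\xi$.

\subsection{Expansion of the energy near the boundary}

\begin{definition}\label{def:chart}
Let $P\in\dM$, and identify $T_P\dM$ with $\R^{n-1}$ by an orthonormal frame. We let $\Psi_P(x',t)$ be the point at distance $t-\frac12h(P)t^2$ along the inner normal geodesic issued from $\exp_P^{\dM}(x')$. We fix $\varrho\le\frac12$ so small that all these maps are charts on a neighborhood of $\{|x|\le2\varrho\}$ in $\overline{\Rp}$. For $v\in D$ supported in $\{|x|\le2\varrho\}$, we set
\[
T_Pv:=\big(e^{mh(P)t/2}\,v\big)\circ\Psi_P^{-1}\in H^k(M).
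\]
\end{definition}

Let $\Theta_P=\sum_{a,b<n}\Theta_{ab}\,dx^adx^b$ be the trace-free part of the second fundamental form at $P$. The usual expansion in Fermi coordinates becomes
\begin{equation}\label{eq:metric}
\Psi_P^*g=\big(1-2h(P)t\big)\,\xi-2t\,\Theta_P+O(|x|^2),
\end{equation}
where the remainder is smooth, with bounds uniform in $P$.

\begin{proposition}\label{prop:exp}
Let $f\in C^\infty(\dM)$, $P\in\dM$, $\alpha\ge1$ and $u=T_Pv$. Then
\begin{align}
\int_M|u|^q&=\int_{\Rp}\big(1+O(|x|^2)\big)|v|^q,\label{eq:expq}\\
\int_M|\nabla^ku|^2+\int_{\dM}f\,\cB(u)&=E(v)-(h-f)(P)\,\beta(v)+L_P(v)+O\big(N(v)^2\big),\label{eq:expE}\\
\Pi_\alpha(u)&=\Pi_\alpha^\xi(v)+O\big(\sqrt\alpha\,N_\alpha(v)^2\big).\label{eq:expPi}
\end{align}
Here $L_P$ is a quadratic form that is invariant under translations in $x'$ and satisfies
\begin{equation}\label{eq:L}
|L_P(v)|\le CN(v)\,E(v-\bar v)^{1/2}.
\end{equation}
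\end{proposition}

\begin{proof}
Write $h=h(P)$ and $\Theta=\Theta_P$. By \eqref{eq:metric}, $dv_g=(1-nht+O(|x|^2))\,dx$. Since $mq/2=n$, this gives \eqref{eq:expq}.

\textbf{Step 1: Reduction to first-order terms.} In the chart,
\[
|\nabla^ku|^2\,dv_g=\sum_{|I|,|J|\le k}a_{IJ}(x)\,\partial_Iv\,\partial_Jv\,dx
\]
with smooth coefficients. Those with $|I|=|J|=k$ involve only the metric and the factor $e^{mht/2}$. Those with $|I|+|J|=2k-1$ are linear in the first derivatives of these two objects. Replace the former by their first-order Taylor polynomial at $0$ and the latter by their value at $0$, and drop all other terms. As $|x|\le1$, the error is at most
\[
C\sum_{l,j\le k}|x|^{1+l-k}|\nabla^lv|\cdot|x|^{1+j-k}|\nabla^jv|,
\]
whose integral is $O(N(v)^2)$ by \eqref{eq:hardy}. Therefore
\[
\int_M|\nabla^ku|^2=E(v)+h\,\ell(v)+L_\Theta(v,v)+O\big(N(v)^2\big),
\]
where $\ell$ is a universal quadratic form and $L_\Theta$ is a symmetric bilinear form depending linearly on $\Theta$.

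\textbf{Step 2: The trace part.} To compute $\ell$ we may take $g=e^{-2ht}\xi$. Its Christoffel symbols are $\Gamma_{ij}^l=-h(\delta_{in}\delta_{jl}+\delta_{jn}\delta_{il}-\delta_{ij}\delta_{ln})$. For $I=(i_1,\dots,i_k)$, let $I_r$ and $I_{rs}$ be obtained by deleting the indices in the indicated positions. Up to derivatives of order at most $k-2$,
\[
(\nabla_g^ku)_I=\partial_Iu-\sum_{r<s}\sum_l\Gamma^l_{i_ri_s}\,\partial_l\partial_{I_{rs}}u .
\]
Since $\frac m2+k-1=\frac{n-2}2$, we get to the same order
\[
e^{-mht/2}(\nabla_g^ku)_I=\partial_Iv+h\Big(\frac{n-2}2\sum_r\delta_{i_rn}\,\partial_{I_r}v-\sum_{r<s}\delta_{i_ri_s}\,\partial_t\partial_{I_{rs}}v\Big).
\]
The exponential factors cancel in $|\nabla_g^ku|_g^2\,dv_g$, because $m+2k=n$. With $W=\nabla^{k-2}v$, it follows that
\[
\ell(v)=k(n-2)\int_{\Rp}\langle\partial_t\nabla^{k-1}v,\nabla^{k-1}v\rangle-k(k-1)\int_{\Rp}\langle\Delta W,\partial_tW\rangle,
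\]
where the last term is absent if $k=1$. The first integral equals $-\frac12\int_{\partial\Rp}|\nabla^{k-1}v|^2$. After an integration by parts in $x'$, the second equals
\[
\frac12\int_{\partial\Rp}\big(|\nabla_{x'}W|^2-|\partial_tW|^2\big)=\frac12\int_{\partial\Rp}\big(|\nabla^{k-1}v|^2-2|\partial_tW|^2\big).
\]
Hence $\ell(v)=-\beta(v)$.

\textbf{Step 3: The trace-free part.} Set $L_P(v):=L_\Theta(v,v)$. The form $L_\Theta(v,w)$ is a combination, with constant coefficients, of integrals $\int t\,\partial_Iv\,\partial_Jw$ with $|I|=|J|=k$ and $\int\partial_Iv\,\partial_Jw$ with $\{|I|,|J|\}=\{k,k-1\}$. It is thus invariant under translations in $x'$, and \eqref{eq:hardy} gives
\[
|L_\Theta(v,w)|\le CN(v)E(w)^{1/2}.
\]
By construction, $L_\Theta(v,v)$ consists of the terms of order at least $2k-1$ in the first variation of the energy along the metrics $\xi-2\eps t\Theta$. Hence $L_{O^*\Theta}(v\circ O,v\circ O)=L_\Theta(v,v)$ for $O\in O(n-1)$. The average of $O^*\Theta$ over $O(n-1)$ vanishes since $\Theta$ is trace-free, so $L_\Theta(\bar v,\bar v)=0$. Thus $L_P(v)=L_\Theta(v+\bar v,v-\bar v)$, and \eqref{eq:L} follows from $N(\bar v)\le N(v)$.

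\textbf{Step 4: The remaining terms.} On $\{t=0\}$, the density of $f\,\cB(u)\,d\sigma_g$ differs from $f(P)\,\cB(v)$ by at most a constant times the first integrand in \eqref{eq:traceflat}. This completes the proof of \eqref{eq:expE}. Finally, for $l\le k-1$,
\[
\Big|\int_M|\nabla^lu|^2-\int_{\Rp}|\nabla^lv|^2\Big|\le C\|v\|_{H^l}\Big(\big\||x|\nabla^lv\big\|_{L^2}+\|v\|_{H^{l-1}}\Big),
\]
without the last term if $l=0$. Hardy's inequality gives $\|v\|_{H^j}\le C\alpha^{(j+1-k)/2}N_\alpha(v)$ for $j\le k-1$. The right-hand side is therefore at most $C\alpha^{l-k+1/2}N_\alpha(v)^2$, which proves \eqref{eq:expPi}.
\end{proof}

\section{The limit problem in the half-space}\label{sec:half}

\subsection{The Green's function with free boundary conditions}
Let $q'=\frac{2n}{n+2k}$. For $F\in L^{q'}(\Rp)$, let $\cG F\in D$ be the solution of
\[
E(\cG F,\varphi)=\int_{\Rp}F\varphi\qquad\forall~\varphi\in D .
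\]
Let $\cG_0$ be defined in the same way on the closure $D_0$ of $C_c^\infty(\Rp)$ in $D$. For $x=(x',t)$ and $y=(y',s)$, put $y^*=(y',-s)$. By Boggio's formula (see \cite[Section 2.6]{GGS10}), the kernel of $\cG_0$ is
\begin{equation}\label{eq:boggio}
G_0(x,y)=\gamma_{n,k}\,|x-y|^{-m}\int_1^{|x-y^*|/|x-y|}(r^2-1)^{k-1}r^{1-n}\,dr,\qquad\gamma_{n,k}>0 .
\end{equation}
We write $\mathcal P(x',t)=\frac2{|\mathbb S^{n-1}|}\,t\,(|x'|^2+t^2)^{-n/2}$ for the Poisson kernel. For $0\le j,a,b\le k-1$, we define the positive numbers
\[
s_j:=\sum_{i=0}^j\binom ki,\qquad c_{ab}:=\frac{2^{a+b+1-k}}{a!\,b!}\sum_{j=\max(a,b)}^{k-1}\frac1{s_j}\binom{k-1-a}{j-a}\binom{k-1-b}{j-b}.
\]

\begin{proposition}\label{prop:green}
The kernel of $\cG$ is
\begin{equation}\label{eq:green}
G(x,y)=G_0(x,y)+\sum_{a,b=0}^{k-1}c_{ab}\,t^as^b\int_0^\infty\frac{r^{2k-2-a-b}}{(2k-2-a-b)!}\,\mathcal P(x'-y',t+s+r)\,dr .
\end{equation}
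For fixed $t$ and $s$, it is a strictly decreasing function of $|x'-y'|$. Moreover,
\begin{equation}\label{eq:Gbd}
c\,|x-y^*|^{-m}\le G(x,y)\le C\,|x-y|^{-m}.
\end{equation}
\end{proposition}

\begin{proof}
Take the Fourier transform in $x'$, with dual variable $\eta$. Then
\[
E(v)=\int_{\R^{n-1}}\mathfrak a_{|\eta|}\big(\hat v(\eta,\cdot)\big)\,d\eta,\qquad\mathfrak a_\lambda(\phi):=\sum_{j=0}^k\binom kj\lambda^{2(k-j)}\int_0^\infty|\phi^{(j)}|^2\,dt .
\]
This identifies $D$ and $D_0$ with the direct integrals of $H^k(0,\infty)$ and $H^k_0(0,\infty)$. Let $Z$ be the $\mathfrak a_1$-orthogonal complement of $H_0^k(0,\infty)$ in $H^k(0,\infty)$, and let $R(t,s)$ be its reproducing kernel. By scaling, $\cG-\cG_0$ acts at frequency $\eta$ through the kernel $|\eta|^{1-2k}R(|\eta|t,|\eta|s)$.

The space $Z$ consists of the decaying solutions of $(1-\partial_t^2)^k\phi=0$, that is, of the functions $p(t)e^{-t}$ with $\deg p\le k-1$. To find an orthogonal basis, define for $z\in(-1,1)$
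\[
e_z(t):=(1+z)^{k-1}\exp\Big(-t\,\frac{1-z}{1+z}\Big)=e^{-t}\sum_{a\ge0}\frac{(2t)^a}{a!}\,z^a(1+z)^{k-1-a}=:\sum_{j\ge0}z^j\phi_j(t).
\]
From $\mathfrak a_1(e^{-\sigma t},e^{-\tau t})=(1+\sigma\tau)^k/(\sigma+\tau)$ we obtain
\[
\mathfrak a_1(e_z,e_w)=2^{k-1}\,\frac{(1+zw)^k}{1-zw}.
\]
The right-hand side depends only on $zw$. Comparing Taylor coefficients, we see that the $\phi_j$ are orthogonal and that $\mathfrak a_1(\phi_j)=2^{k-1}s_j$ for $j\le k-1$. For these $j$,
\[
\phi_j(t)=e^{-t}\sum_{a=0}^j\binom{k-1-a}{j-a}\frac{(2t)^a}{a!},
\]
so that $\phi_0,\dots,\phi_{k-1}$ span $Z$. Consequently
\[
R(t,s)=\sum_{j=0}^{k-1}\frac{\phi_j(t)\phi_j(s)}{2^{k-1}s_j}=e^{-t-s}\sum_{a,b=0}^{k-1}c_{ab}\,t^as^b .
\]
The integer $l=2k-1-a-b$ satisfies $1\le l<n-1$, and
\[
|\eta|^{-l}e^{-|\eta|(t+s)}=\int_0^\infty\frac{r^{l-1}}{(l-1)!}\,e^{-|\eta|(t+s+r)}\,dr .
\]
The multiplier $e^{-|\eta|\tau}$ corresponds to convolution with $\mathcal P(\cdot,\tau)$. Hence \eqref{eq:green} represents $\cG$ on $C_c^\infty(\Rp)$.

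Put $\rho=|x-y^*|\ge|x-y|$. Since $\mathcal P(x'-y',t+s+r)\le C(\rho+r)^{1-n}$ and $t,s\le\rho$, each term of the sum in \eqref{eq:green} is at most $C\rho^{-m}$. The integral in \eqref{eq:boggio} is bounded because $n>2k$. This gives the upper bound in \eqref{eq:Gbd}. The representation then extends to $L^{q'}$ by the Hardy--Littlewood--Sobolev inequality. For the lower bound, keep only $a=b=0$ and $r\in[\rho,2\rho]$.

Each term of the sum is strictly decreasing in $|x'-y'|$. So is $G_0$, because $|x-y^*|^2/|x-y|^2=1+4ts/|x-y|^2$.
\end{proof}

\begin{remark}
Up to sign, $e^t\phi_j(t)$ is the Laguerre polynomial $L_j^{(-k)}(2t)$. Orthogonality relations of Sobolev type for these polynomials are known, see \cite{KwoLit95}. For $k=1$, formula \eqref{eq:green} reduces to the classical Neumann function.
\end{remark}

\subsection{The extremal functions}
An \emph{extremal} is a function $U\in D$ with $\|U\|_{L^q}=1$ and $E(U)=S$. Their existence is part of the next lemma, which is proved in Appendix \ref{sec:app}.

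\begin{lemma}\label{lem:cc}
Let $v_i\in D$ satisfy $\|v_i\|_{L^q}\to1$ and $E(v_i)\to S$. There are $\mu_i>0$ and $y_i\in\partial\Rp$ such that a subsequence of $\mu_i^{m/2}v_i(y_i+\mu_i\,\cdot)$ converges in $D$ to an extremal.
\end{lemma}

\begin{definition}
An extremal is \emph{centered} if it is positive, axially symmetric, and non-increasing in $|x'|$.
\end{definition}

\begin{proposition}\label{prop:sym}
Every extremal is centered, up to a sign and a translation in $x'$.
\end{proposition}

\begin{proof}
We use rearrangements in the dual problem, in the manner of Lieb \cite{Lie83}. For every $F\in L^{q'}$,
\[
\iint F(x)G(x,y)F(y)\,dx\,dy=E(\cG F)\le S^{-1}\|F\|_{L^{q'}}^2 .
\]
If $U$ is an extremal and $F=|U|^{q-2}U$, the Euler--Lagrange equation reads $U=S\,\cG F$, and equality holds above. Since $G>0$, comparison with $|F|$ shows that $F$ has a constant sign, say $F\ge0$. Then $U=S\,\cG F>0$.

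Now replace each slice $F(\cdot,t)$ by its symmetric decreasing rearrangement in $\R^{n-1}$. This preserves the $L^{q'}$ norm. By Riesz's inequality, the interaction between two slices cannot decrease. It is therefore unchanged for almost every pair $(t,s)$. For a strictly decreasing radial kernel, equality in Riesz's inequality forces both functions to be translates of their rearrangements by the same vector \cite[Theorem 3.9]{LieLos01}. By Proposition \ref{prop:green}, almost all slices of $F$, and hence of $U$, are symmetric and non-increasing about one common point.
\end{proof}

The following decay estimates are also proved in Appendix \ref{sec:app}. They are needed only for the test functions of Section \ref{sec:opt}.

\begin{lemma}\label{lem:decay}
A centered extremal $U$ satisfies $c(1+|x|)^{-m}\le U(x)\le C(1+|x|)^{-m}$, and
\[
\int_{\Rp\cap\{R<|x|<2R\}}|\nabla^lU|^2\le CR^{2(k-l)-m}\qquad\text{for }R\ge1,\ 0\le l\le k .
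\]
\end{lemma}

\begin{proposition}\label{prop:strict}
If $k\ge2$, then $K_+>2^{k/n}K_0$.
\end{proposition}

\begin{proof}
Otherwise the first inequality in \eqref{eq:SS0} is an equality, and the restriction of $W=(1+|x|^2)^{-m/2}$ to $\Rp$ is a multiple of an extremal. Integrate by parts in $t$ in
\[
E(W,\varphi)=\sum_{j=0}^k\binom kj\int_{\Rp}(-\Delta_{x'})^{k-j}\partial_t^jW\;\partial_t^j\varphi .
\]
By the Euler--Lagrange equation, the boundary coefficients of $\partial_t^{k-1}\varphi$ and $\partial_t^{k-2}\varphi$ must vanish. That is,
\[
\partial_t^kW=0\qquad\text{and}\qquad\partial_t^{k+1}W+k\,\Delta_{x'}\partial_t^{k-1}W=0\qquad\text{on }\{t=0\}.
\]
Near the origin $W=\sum_lw_l|x|^{2l}$, where every $w_l$ is non-zero. If $k=2l$, then $\partial_t^kW(0)=k!\,w_l\neq0$. If $k=2l+1$, both terms of the second condition are positive multiples of $w_{l+1}$ at the origin. Either case is a contradiction.
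\end{proof}

\subsection{Stability in the non-symmetric directions}
In this subsection $U$ is a fixed centered extremal. We prove a partial stability estimate in the spirit of Bianchi and Egnell \cite{BiaEgn91}, in which a function is compared with its own average. Possible degeneracies among axially symmetric functions then play no role.

The function $x_1\partial_1U$ is non-positive and not identically zero. We may therefore fix an axially symmetric $\zeta\in C_c^\infty(\Rp)$ with $\zeta\ge0$ and $\int x_1\partial_1U\,\zeta<0$. Set
\begin{gather*}
V:=(q-1)S\,U^{q-2},\qquad Q(w):=E(w)-\int_{\Rp}Vw^2,\\
\mathcal W:=\Big\{w\in D:\ \bar w=0,\ \int_{\Rp}x'\,\zeta\,w\,dx=0\Big\}.
\end{gather*}

\begin{lemma}\label{lem:coer}
There exists $c>0$ such that $Q(w)\ge cE(w)$ for all $w\in\mathcal W$.
\end{lemma}

\begin{proof}
This is a Perron--Frobenius argument, of a kind familiar for non-local equations \cite{FLS16}. If $\bar w=0$, then $\int U^{q-1}w=0$, and the second variation of $\cD$ at its minimum $U$ gives $Q(w)\ge0$. The form $\int Vw^2$ is weakly continuous on $D$ because $V\in L^{n/2k}$. So if the lemma fails, there is $w\in\mathcal W\setminus\{0\}$ with $Q(w)=0$.

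This $w$ is not axially symmetric, and reflections generate $O(n-1)$. Hence there is a unit vector $e\in\R^{n-1}$, with associated reflection $\sigma$, such that $w_e:=\frac12(w-w\circ\sigma)\neq0$. Both $w_e$ and $w-w_e$ have zero average, and they are $Q$-orthogonal. Thus $Q(w_e)=0$. Since $Q\ge0$ on $\sigma$-odd functions, $Q(w_e,\cdot)$ vanishes on odd functions. It vanishes on even functions by symmetry. Therefore $w_e=\cG(Vw_e)$. On $\Sigma:=\Rp\cap\{x'\cdot e>0\}$ this reads
\begin{equation}\label{eq:odd}
w_e(x)=\int_\Sigma K(x,y)V(y)w_e(y)\,dy,\qquad K(x,y):=G(x,y)-G(x,\sigma y),
\end{equation}
and $K>0$ on $\Sigma\times\Sigma$ by Proposition \ref{prop:green}.

Let $\psi=|w_e|\operatorname{sgn}(x'\cdot e)$ and $\varphi=\cG(V\psi)$. The function $\varphi$ is odd, so $\int V\varphi^2\le E(\varphi)=\int V\psi\varphi$. The Cauchy--Schwarz inequality then gives $E(\varphi)\le\int V\psi^2=E(w_e)$. In other words,
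\[
\iint_{\Sigma\times\Sigma}K(x,y)\,|Vw_e|(x)\,|Vw_e|(y)\le\iint_{\Sigma\times\Sigma}K(x,y)\,(Vw_e)(x)\,(Vw_e)(y).
\]
So $w_e$ has a constant sign on $\Sigma$, and this sign is strict by \eqref{eq:odd}. It follows that $\int(x'\cdot e)\,\zeta w=\int(x'\cdot e)\,\zeta w_e\neq0$, which contradicts $w\in\mathcal W$.
\end{proof}

\begin{proposition}\label{prop:stab}
Let $v_i\to U$ in $D$. There exist $c>0$ and $a_i\in\partial\Rp$ with $a_i\to0$ such that, if $z_i$ denotes the average of $v_i(\cdot+a_i)$ and $w_i:=v_i(\cdot+a_i)-z_i$, then
\[
\cD(v_i)\ge\cD(z_i)+c\,E(w_i)\qquad\text{for all large }i .
\]
\end{proposition}

\begin{proof}
The maps $\Phi_i(a)=\int v_i(x+a)\,x'\zeta(x)\,dx$ converge in $C^1_{loc}(\partial\Rp;\R^{n-1})$ to $\Phi(a)=\int U(x+a)\,x'\zeta(x)\,dx$. By symmetry, $\Phi(0)=0$ and $d\Phi(0)=\big(\int x_1\partial_1U\,\zeta\big)\operatorname{Id}$, which is invertible. So $\Phi_i$ has a zero $a_i\to0$. With this choice $w_i\in\mathcal W$, and $z_i\to U$, $w_i\to0$ in $D$.

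As $q>2$, the function $\|\cdot\|_{L^q}^2$ is of class $C^2$ near $U$. Its differential at $z_i$ vanishes on $w_i$, because $z_i$ is axially symmetric and $\bar w_i=0$. By Taylor's formula,
\[
\|z_i+w_i\|_{L^q}^2=\|z_i\|_{L^q}^2+(q-1)\int_{\Rp}U^{q-2}w_i^2+o\big(E(w_i)\big).
\]
Since $E(z_i+w_i)=E(z_i)+E(w_i)$, we get $\cD(v_i)=\cD(z_i)+Q(w_i)+o(E(w_i))$. We conclude by Lemma \ref{lem:coer}.
\end{proof}

\section{Blow-up analysis}\label{sec:blow}

In this section $f\in C^\infty(\dM)$, and $\alpha\to\infty$ along a sequence for which $\lambda_\alpha<S$. We pass to subsequences freely.

\subsection{Concentration at a boundary point}
By \eqref{eq:trace} with $a=0$,
\begin{equation}\label{eq:small}
\Big|\int_{\dM}f\,\cB(u)\Big|\le\frac C{\sqrt\alpha}\Big(\int_M|\nabla^ku|^2+\Pi_\alpha(u)\Big).
\end{equation}
Hence $J_\alpha$ is coercive and $\lambda_\alpha>0$ for large $\alpha$. Fix such an $\alpha$, let $u$ be a weak limit of a minimizing sequence, and put $\theta=\int_M|u|^q$. The boundary term and $\Pi_\alpha$ are weakly continuous. The Brezis--Lieb lemma \cite{BreLie83} and \eqref{eq:eps} therefore give
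\[
\lambda_\alpha\ge J_\alpha(u)+S(1-\theta)^{2/q}\ge\lambda_\alpha\theta^{2/q}+S(1-\theta)^{2/q}.
\]
Since $0<\lambda_\alpha<S$, this forces $\theta=1$, and $u$ is a minimizer.

From now on $u_\alpha$ is any minimizer. It satisfies
\begin{equation}\label{eq:EL}
J_\alpha(u_\alpha,\varphi)=\lambda_\alpha\int_M|u_\alpha|^{q-2}u_\alpha\varphi\qquad\forall~\varphi\in H^k(M).
\end{equation}
All errors will be measured by the number $\delta_\alpha>0$ defined by
\[
\alpha\,\delta_\alpha^2:=\Pi_\alpha(u_\alpha).
\]
Note that
\begin{equation}\label{eq:delta}
\alpha^{k-l}\|u_\alpha\|_{H^{l-1}(M)}^2\le\delta_\alpha^2\qquad\text{for }1\le l\le k .
\end{equation}
Fix a smooth radial cut-off function $\chi$, equal to $1$ for $|x|\le\varrho/2$ and to $0$ for $|x|\ge\varrho$. For $P\in\dM$ we put
\[
v_\alpha^P:=\chi\,e^{-mh(P)t/2}\,u_\alpha\circ\Psi_P\in D .
\]

\begin{lemma}\label{lem:profile}
Up to a change of sign, there are $P_\alpha\in\dM$, $\mu_\alpha\to0$ and a centered extremal $U$ such that $v_\alpha:=v_\alpha^{P_\alpha}$ satisfies $\mu_\alpha^{m/2}v_\alpha(\mu_\alpha\,\cdot)\to U$ in $D$. Moreover,
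\begin{equation}\label{eq:mu}
\mu_\alpha\le C\delta_\alpha\qquad\text{and}\qquad\alpha\,\delta_\alpha^2\to0 .
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{eq:small}, $\int_M|\nabla^ku_\alpha|^2+\alpha\delta_\alpha^2\le S+o(1)$. In particular $u_\alpha\to0$ in $H^{k-1}(M)$, by \eqref{eq:delta}. Then \eqref{eq:eps} shows that $\int_M|\nabla^ku_\alpha|^2\to S$ and $\alpha\delta_\alpha^2\to0$.

Let $\mathfrak m$ and $\mathfrak e$ be weak limits of the measures $|u_\alpha|^q\,dv_g$ and $|\nabla^ku_\alpha|^2\,dv_g$. Their total masses are $1$ and $S$. As in Lions \cite{Lio85}, applying \eqref{eq:eps} to $\eta u_\alpha$ for smooth $\eta$ gives $S\,\mathfrak m(F)^{2/q}\le\mathfrak e(F)$ for all Borel sets $F$. Adding the inequalities for $F$ and $M\setminus F$, we see that $\mathfrak m(F)\in\{0,1\}$. So both measures are carried by a single point $P_0$. If $P_0$ were interior, the same argument would give $S_0\le S$, contrary to \eqref{eq:SS0}. Thus $P_0\in\dM$.

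Lemma \ref{lem:cc} now applies to $v_\alpha^{P_0}$ and provides $\mu_\alpha$, $y_\alpha$ and a limit $U$. Both $\mu_\alpha$ and $y_\alpha$ tend to $0$, since $|v_\alpha^{P_0}|^q$ concentrates at the origin. By Proposition \ref{prop:sym}, we can adjust $y_\alpha$ and the sign so that $U$ is centered. Put $P_\alpha=\Psi_{P_0}(y_\alpha)$, and choose frames at $P_\alpha$ converging to the frame at $P_0$. The maps
\[
x\mapsto\mu_\alpha^{-1}\big(\Psi_{P_0}^{-1}\circ\Psi_{P_\alpha}(\mu_\alpha x)-y_\alpha\big)
\]
converge to the identity in $C^\infty_{loc}(\overline{\Rp})$. Hence $\mu_\alpha^{m/2}v_\alpha(\mu_\alpha\,\cdot)\to U$ in $L^q_{loc}$. As $E(v_\alpha)\to S=E(U)$, the convergence holds in $D$.

Finally, by \eqref{eq:delta} and a change of variables,
\[
\liminf_{\alpha\to\infty}\frac{\delta_\alpha^2}{\mu_\alpha^2}\ge\liminf_{\alpha\to\infty}\frac1{\mu_\alpha^2}\int_M|\nabla^{k-1}u_\alpha|^2\ge\int_{\Rp\cap\{|x|<R\}}|\nabla^{k-1}U|^2,
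\]
and the last integral is positive for large $R$.
\end{proof}

\subsection{Weighted estimates with explicit dependence on $\alpha$}
Let $d_\alpha:=d_g(P_\alpha,\cdot)$. The next estimate bounds every second-order error by $\delta_\alpha^2$, which is smaller than the penalization by a factor $\alpha$. It holds in all dimensions $n>2k$, including $n=2k+1$ and $n=2k+2$, where $\nabla^{k-1}U\notin L^2$.

\begin{proposition}\label{prop:weight}
There exists $C>0$ such that, for all large $\alpha$,
\[
\sum_{l=0}^k\alpha^{k-l}\int_Md_\alpha^2\,|\nabla^lu_\alpha|^2+\int_Md_\alpha^2\,|u_\alpha|^q\le C\delta_\alpha^2 .
\]
\end{proposition}

\begin{proof}
We drop the index $\alpha$ from $u$, $d$, $\delta$, $\mu$, and denote the sum over $l$ by $X^2$. Fix a smooth embedding $\iota$ of $M$ into some Euclidean space. Put $\psi=\iota-\iota(P_\alpha)$ and $\rho=|\psi|^2$. Then $cd^2\le\rho\le Cd^2$ and $|\nabla\rho|\le Cd$, and all derivatives of $\rho$ are bounded uniformly in $\alpha$. We test \eqref{eq:EL} with $\varphi=\rho u$.

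By Leibniz's rule, for $1\le l\le k$,
\begin{equation}\label{eq:leib}
\big|\nabla^l(\rho u)-\rho\nabla^lu\big|\le Cd\,|\nabla^{l-1}u|+C\sum_{j\le l-2}|\nabla^ju| .
\end{equation}
Using Young's inequality and then the Hardy inequality in \eqref{eq:trace}, we obtain
\begin{align*}
\int_M\langle\nabla^lu,\nabla^l(\rho u)\rangle&\ge\frac12\int_M\rho\,|\nabla^lu|^2-C\int_M\Big(|\nabla^{l-1}u|^2+d^{-2}\sum_{j\le l-2}|\nabla^ju|^2\Big)\\
&\ge\frac12\int_M\rho\,|\nabla^lu|^2-C\|u\|_{H^{l-1}(M)}^2 .
\end{align*}
There is no error term for $l=0$. Multiply by $\alpha^{k-l}$, sum, and use \eqref{eq:delta}. The interior terms of $J_\alpha(u,\rho u)$ are thus at least $cX^2-C\delta^2$.

On $\dM$, \eqref{eq:leib} shows that the bilinear form associated with $\cB$ satisfies
\[
|\cB(u,\rho u)|\le Cd\,|\nabla^{k-1}u|^2+Cd^{-1}\sum_{j\le k-2}|\nabla^ju|^2 .
\]
By \eqref{eq:trace} and \eqref{eq:delta}, the boundary term of $J_\alpha(u,\rho u)$ is bounded by $C(\delta X+\delta^2)$. Altogether,
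\begin{equation}\label{eq:X}
X^2\le C\delta^2+C\int_Md^2|u|^q .
\end{equation}

Sobolev's inequality for the components of $\psi u$ gives $\|d\,u\|_{L^q}^2\le C(X^2+\delta^2)$. By H\"older's inequality, for every $R>0$,
\begin{equation}\label{eq:Xq}
\int_Md^2|u|^q\le R^2\mu^2+C\Big(\int_{\{d>R\mu\}}|u|^q\Big)^{1-2/q}\big(X^2+\delta^2\big).
\end{equation}
Since $\|u\|_{L^q}=\|U\|_{L^q}=1$, Lemma \ref{lem:profile} shows that the last integral is as small as we wish for a large fixed $R$ and all large $\alpha$. We can then absorb the term $X^2$ from \eqref{eq:Xq} into the left-hand side of \eqref{eq:X}. As $\mu\le C\delta$, this gives $X\le C\delta$. The bound on $\int_Md^2|u|^q$ follows from \eqref{eq:Xq}.
\end{proof}

\subsection{Proof of Theorem \ref{thm:blow}}
In view of Lemma \ref{lem:profile}, only \eqref{eq:loc} remains to be proved. We write $\kappa:=h-f$.

\textbf{Step 1: Transfer to the half-space.} The function $T_{P_\alpha}v_\alpha$ is the product of $u_\alpha$ with a cut-off function equal to $1$ on $\{d_\alpha\le c\}$. By Proposition \ref{prop:weight} and \eqref{eq:trace}, replacing $u_\alpha$ by $T_{P_\alpha}v_\alpha$ changes each of the three terms of $J_\alpha$, and also $\int_M|u_\alpha|^q$, by $O(\delta_\alpha^2)$. The same proposition gives
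\begin{equation}\label{eq:Nv}
N_\alpha(v_\alpha)^2+\int_{\Rp}|x|^2|v_\alpha|^q\le C\delta_\alpha^2 .
\end{equation}
From Proposition \ref{prop:exp} we now get
\begin{equation}\label{eq:vq}
\|v_\alpha\|_{L^q}^2=1+O(\delta_\alpha^2),\qquad\Pi_\alpha^\xi(v_\alpha)=\alpha\delta_\alpha^2+O(\sqrt\alpha\,\delta_\alpha^2),
\end{equation}
and
\begin{equation}\label{eq:lam}
\lambda_\alpha-S=\cD(v_\alpha)-\kappa(P_\alpha)\,\beta(v_\alpha)+L_{P_\alpha}(v_\alpha)+\alpha\delta_\alpha^2+O(\delta_\alpha^2).
\end{equation}

\textbf{Step 2: Symmetrization.} Apply Proposition \ref{prop:stab} to $\mu_\alpha^{m/2}v_\alpha(\mu_\alpha\,\cdot)$, and replace $v_\alpha$ by its translate $v_\alpha(\cdot+\mu_\alpha a_\alpha)$. Its support lies in $\{|x|\le2\varrho\}$. The quantities in \eqref{eq:vq} and \eqref{eq:lam} are unchanged. Estimate \eqref{eq:Nv} persists, because $\mu_\alpha|a_\alpha|\le C\delta_\alpha$ and $E(v_\alpha)+\Pi_\alpha^\xi(v_\alpha)+\|v_\alpha\|_{L^q}^q$ is bounded.

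Put $z_\alpha=\bar v_\alpha$ and $\omega_\alpha=E(v_\alpha-z_\alpha)^{1/2}$. Since $\cD$ and $E$ are scale invariant, Proposition \ref{prop:stab}, \eqref{eq:L} and \eqref{eq:traceflat} give
\[
\cD(v_\alpha)\ge\cD(z_\alpha)+c\,\omega_\alpha^2,\qquad|L_{P_\alpha}(v_\alpha)|\le C\delta_\alpha\omega_\alpha,
\]
\[
0\le\beta(v_\alpha)-\beta(z_\alpha)=\beta(v_\alpha-z_\alpha)\le C\delta_\alpha\omega_\alpha .
\]
Insert these bounds in \eqref{eq:lam}. By Young's inequality, $c\,\omega_\alpha^2-C\delta_\alpha\omega_\alpha$ is bounded below by a constant times $-\delta_\alpha^2$. Hence
\begin{equation}\label{eq:lower}
\lambda_\alpha-S\ge\cD(z_\alpha)-\kappa(P_\alpha)\,\beta(z_\alpha)+(\alpha-C)\,\delta_\alpha^2 .
\end{equation}
The left-hand side is negative, while $\cD(z_\alpha)\ge0$ and $\beta(z_\alpha)\ge0$. For large $\alpha$ we conclude that
\begin{equation}\label{eq:beta}
\kappa(P_\alpha)>0\qquad\text{and}\qquad\beta(z_\alpha)\ge c\,\alpha\,\delta_\alpha^2 .
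\end{equation}

\textbf{Step 3: Moving the concentration point.} Let $P\in\dM$ be arbitrary, and use $T_Pz_\alpha$ as a competitor for $\lambda_\alpha$. Averaging does not increase $N_\alpha$, $\Pi_\alpha^\xi$, the $L^q$ norm, or $\int|x|^2|\cdot|^q$. Moreover $L_P(z_\alpha)=0$ by \eqref{eq:L}, and $\|z_\alpha\|_{L^q}\to1$. By Proposition \ref{prop:exp}, \eqref{eq:Nv} and \eqref{eq:vq}, the inequality $\lambda_\alpha\|T_Pz_\alpha\|_{L^q}^2\le J_\alpha(T_Pz_\alpha)$ gives
\[
(\lambda_\alpha-S)\,\|z_\alpha\|_{L^q}^2\le\cD(z_\alpha)-\kappa(P)\,\beta(z_\alpha)+\big(\alpha+C\sqrt\alpha\big)\delta_\alpha^2 .
\]
Since $-S<\lambda_\alpha-S<0$ and $\|z_\alpha\|_{L^q}^2\le1+C\delta_\alpha^2$, the left-hand side is at least $\lambda_\alpha-S-C\delta_\alpha^2$. Comparison with \eqref{eq:lower} yields
\[
\big(\kappa(P)-\kappa(P_\alpha)\big)\,\beta(z_\alpha)\le C\sqrt\alpha\,\delta_\alpha^2 .
\]
By \eqref{eq:beta}, $\kappa(P)-\kappa(P_\alpha)\le C/\sqrt\alpha$. This proves \eqref{eq:loc}. \qed

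\section{The optimal inequalities}\label{sec:opt}

\subsection{Test functions}

\begin{proposition}\label{prop:test}
Let $f\in C^0(\dM)$ satisfy $f(P)<h(P)$ at some $P\in\dM$. Then $\lambda_\alpha<S$ for every $\alpha\ge1$.
\end{proposition}

\begin{proof}
By \eqref{eq:Bpos}, $\lambda_\alpha$ is non-decreasing in $f$, so we may assume that $f$ is smooth. In this proof $\alpha$ is fixed and constants may depend on it. Take a centered extremal $U$, and let $v_\mu=\chi\,\mu^{-m/2}U(\cdot/\mu)$, with $\chi$ as in Section \ref{sec:blow}. This function is axially symmetric, so $L_P(v_\mu)=0$. Summing the bounds of Lemma \ref{lem:decay} over dyadic annuli, we find as $\mu\to0$
\[
E(v_\mu)=S+O(\mu^m),\qquad\int_{\Rp}v_\mu^q=1+O(\mu^n),\qquad\int_{\Rp}|x|^2v_\mu^q=O(\mu^2),
\]
\[
N(v_\mu)^2\le C\mu^2\sum_{1\le2^j\le1/\mu}2^{j(2-m)}.
\]
Also $\Pi_\alpha(T_Pv_\mu)\le CN(v_\mu)^2$ by \eqref{eq:hardy}. By \eqref{eq:Bpos},
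\[
\beta(v_\mu)\ge\frac\mu2\,I(\mu),\qquad I(\mu):=\int_{\partial\Rp\cap\{|x|<\varrho/2\mu\}}|\nabla^{k-1}U|^2 .
\]
Proposition \ref{prop:exp} therefore gives
\[
\lambda_\alpha\le\frac{J_\alpha(T_Pv_\mu)}{\|T_Pv_\mu\|_{L^q(M)}^2}\le S-c\,\mu\,I(\mu)+\begin{cases}O(\mu)&\text{if }m=1,\\ o(\mu)&\text{if }m\ge2.\end{cases}
\]
By Lemma \ref{lem:decay}, the trace of $U$ is comparable to $(1+|x'|)^{-m}$. It is not a polynomial, so $I(\mu)$ increases to a limit in $(0,\infty]$ as $\mu\to0$. This settles the case $m\ge2$.

If $m=1$, then $\partial\Rp=\R^{2k}$, and we claim that the limit is infinite. Otherwise, Sobolev's inequality of order $k-1$ on $\R^{2k}$ would place the trace of $U$, which vanishes at infinity, in $L^{2k}(\R^{2k})$. But $(1+|x'|)^{-1}$ does not belong to this space. So $\lambda_\alpha<S$ in this case as well.
\end{proof}

\begin{remark}\label{rem:inf}
For any $P\in\dM$, the functions $u=T_Pv_\mu$ satisfy $\|u\|_{L^q}\to1$, $\|u\|_{H^{k-1}}\to0$ and $\int_M|\nabla^ku|^2\to S$, by Proposition \ref{prop:exp} and \eqref{eq:traceflat}. Thus \eqref{eq:AB} requires $A\ge K_+^2$. By \eqref{eq:eps}, every $A>K_+^2$ is admissible.
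\end{remark}

\subsection{Proof of Theorems \ref{thm:main} and \ref{thm:f}}
Recall that \eqref{eq:f} holds for some $B$ if and only if $\lambda_\alpha\ge S$ for some $\alpha\ge1$. By Proposition \ref{prop:test}, this requires $f\ge h$.

Conversely, suppose that \eqref{eq:f} fails for $f=h$ and every $B$. Then $\lambda_\alpha<S$ for all $\alpha$, and Theorem \ref{thm:blow} gives points at which $h-f>0$, which is absurd. So \eqref{eq:f} holds for $f=h$, and by \eqref{eq:Bpos} it holds for every $f\ge h$. This proves Theorem \ref{thm:f}. Taking $f=0$ gives Theorem \ref{thm:main}. \qed

\appendix
\section{Technical results}\label{sec:app}

\subsection{Compactness of minimizing sequences}

\begin{proof}[Proof of Lemma \ref{lem:cc}]
We use the refined Sobolev inequality of Palatucci and Pisante \cite{PalPis14}: for $v\in D^{k,2}(\R^n)$,
\[
\|v\|_{L^q(\R^n)}^2\le C\Big(\int_{\R^n}|\nabla^kv|^2\Big)^{2/q}\Big(\sup_{x\in\R^n,\,r>0}r^{-2k}\int_{B_r(x)}v^2\Big)^{1-2/q}.
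\]
Apply it to the reflections of the $v_i$. We obtain $\mu_i>0$ and $x_i=(x_i',t_i)\in\overline{\Rp}$ with
\[
\mu_i^{-2k}\int_{\Rp\cap B_{\mu_i}(x_i)}v_i^2\ge c .
\]
Along a subsequence, $t_i/\mu_i$ is bounded or tends to infinity. In the first case put $y_i=(x_i',0)$, $\Sigma=\Rp$ and $S_\Sigma=S$. In the second put $y_i=x_i$, $\Sigma=\R^n$ and $S_\Sigma=S_0$. The functions $\tilde v_i=\mu_i^{m/2}v_i(y_i+\mu_i\,\cdot)$ are defined on half-spaces $\Sigma_i$ that equal or exhaust $\Sigma$. A subsequence converges locally weakly and almost everywhere to the restriction $U$ to $\Sigma$ of a function in $D^{k,2}(\R^n)$. By Rellich's theorem, $\theta:=\int_\Sigma|U|^q>0$. The Brezis--Lieb lemma and \eqref{eq:half} on $\Sigma_i$ give
\[
S=\int_\Sigma|\nabla^kU|^2+\lim_{i\to\infty}\int_{\Sigma_i}|\nabla^k(\tilde v_i-U)|^2\ge S_\Sigma\,\theta^{2/q}+S(1-\theta)^{2/q}.
\]
Hence $\theta=1$ and $S_\Sigma=S$. By \eqref{eq:SS0} we are in the first case, and the limit in the last display vanishes.
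\end{proof}

\subsection{Decay of the extremals}

\begin{proof}[Proof of Lemma \ref{lem:decay}]
The lower bound follows from $U=S\,\cG(U^{q-1})$ and \eqref{eq:Gbd}.

For the upper bound we use a standard argument for integral inequalities, compare \cite{Li04}. Extend $U$ by zero, and let $\mathcal I$ be the convolution with $|x|^{-m}$ on $\R^n$. By \eqref{eq:Gbd},
\begin{equation}\label{eq:sub}
U\in L^q(\R^n),\qquad0\le U\le C\,\mathcal I(U^{q-1}).
\end{equation}
We claim that any function satisfying \eqref{eq:sub} is bounded. Write $U=\vartheta\,\mathcal I(U^{q-1})$ with $\vartheta$ bounded, and let $\Omega=\{U>\Lambda\}\cup\{|x|>\Lambda\}$. Then $U=\mathcal TU+b$, where
\[
\mathcal T\phi:=\vartheta\,\mathcal I\big(\mathbf 1_\Omega U^{q-2}\phi\big),\qquad b:=\vartheta\,\mathcal I\big(\mathbf 1_{\R^n\setminus\Omega}U^{q-1}\big)\in L^q\cap L^\infty .
\]
Fix $r\in(q,\infty)$. By the H\"older and Hardy--Littlewood--Sobolev inequalities, the norm of $\mathcal T$ on $L^q$ and on $L^r$ is at most $C_r\|U\|_{L^q(\Omega)}^{q-2}$. This is less than $1$ for large $\Lambda$. Hence $U=\sum_{j\ge0}\mathcal T^jb\in L^r$. Taking $r$ large, \eqref{eq:sub} and H\"older's inequality show that $U$ is bounded, as claimed. The Kelvin transform $|x|^{-m}U(x/|x|^2)$ also satisfies \eqref{eq:sub}, so it is bounded too. Thus $U\le C(1+|x|)^{-m}$.

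Finally, let $U_R=R^mU(R\,\cdot)$ for $R\ge1$, and let $\mathcal A_s=\Rp\cap\{1/s<|x|<2s\}$ for $1\le s\le2$. The function $U_R$ is bounded on $\mathcal A_2$ uniformly in $R$, and
\[
E(U_R,\varphi)=SR^{-2k}\int_{\Rp}U_R^{q-1}\varphi\qquad\forall~\varphi\in D .
\]
For $s<s'$, take $\varphi=\eta^2U_R$, where $\eta$ is a radial cut-off function equal to $1$ on $\mathcal A_s$ and to $0$ outside $\mathcal A_{s'}$. Interpolating the intermediate derivatives on $\mathcal A_{s'}$, we obtain
\[
\int_{\mathcal A_s}|\nabla^kU_R|^2\le\frac12\int_{\mathcal A_{s'}}|\nabla^kU_R|^2+C(s'-s)^{-2k}.
\]
The usual iteration in $s$ gives $\|U_R\|_{H^k(\mathcal A_1)}\le C$. Scaling back yields the stated bounds.
\end{proof}

\end{document}
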